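\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\KK}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fm}{\mathfrak m}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\coeff}{coeff}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Spec}{Spec}
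\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Tr}{Tr}
\setlist{leftmargin=*,itemsep=2pt,topsep=4pt}

\title[Fibered Fano fourfolds]{Boundedness of complements for fibered Fano fourfolds in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $(X,B)$ be a projective log canonical fourfold pair with hyperstandard coefficients. Suppose that $X$ is of Fano type and that $-(K_X+B)$ is nef and pulled back from a curve, a surface or a threefold. In sufficiently large characteristic we construct a monotonic complement of bounded index. This extends X.~Jiang's theorem on fibered threefolds to dimension four. We assume neither resolution of singularities nor the minimal model program for fourfolds. The proof bounds Fano threefolds over imperfect fields birationally, imports a canonical bundle formula from characteristic zero, and iterates the Cartier operator to show that the base is of Fano type.
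\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

An anti-pluricanonical divisor with mild singularities turns a Fano variety into a log Calabi--Yau pair. Shokurov predicted that such a divisor exists in a degree depending only on the dimension, and that a boundary with controlled coefficients can be prescribed. In characteristic zero this is a theorem of Birkar \cite{Bir19}. The inductive scheme of Prokhorov and Shokurov \cite{PS} treats a fibration by moving the problem to its base. We carry out this step for fourfolds in positive characteristic, without resolving the total space or running a minimal model program on it.

For a finite set $R\subset[0,1]\cap\Q$ let
\[
 \Phi(R)=\{0,1\}\cup\{1-r/m:r\in R,\ m\in\Z_{>0}\}
\]
be the associated \emph{hyperstandard set}. Put $N=-(K_X+B)$. A \emph{monotonic $n$-complement} is a boundary $B^+\ge B$ with $(X,B^+)$ log canonical and $n(K_X+B^+)\sim0$. Shokurov's rounding inequality is then automatic, because $nB^+$ is integral. A projective variety is \emph{of Fano type} if it carries a klt boundary $\Gamma$ with $-(K_X+\Gamma)$ ample.

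\begin{theorem}[Global complements for fibered fourfolds]\label{main}
There are integers $n(R)$ and $p(R)$ such that the following holds over every algebraically closed field of characteristic $p>p(R)$. Let $(X,B)$ be a projective log canonical pair of dimension four, with $X$ of Fano type, $\coeff B\subset\Phi(R)$ and $N$ nef. Let $f:X\to Z$ be a contraction with $0<\dim Z<4$ and $K_X+B\sim_{\Q,Z}0$. Then $(X,B)$ has a monotonic $n(R)$-complement. Moreover $Z$ is of Fano type and $N$ is semiample.
\end{theorem}

\begin{corollary}\label{nonbig}
Let $(X,B)$ be a projective log canonical fourfold pair in characteristic $p>p(R)$, with $X$ of Fano type and $\coeff B\subset\Phi(R)$. If $N$ is semiample, numerically nonzero and not big, then $(X,B)$ has a monotonic $n(R)$-complement.
\end{corollary}

The three-dimensional version of Theorem~\ref{main} is the main theorem of X.~Jiang \cite[Theorem~1.1]{Fib}. J.~Liu \cite{Liu} and X.~Jiang \cite{J3} have since removed the fibration hypothesis for threefolds in large characteristic, and proved boundedness of $\epsilon$-lc Fano threefolds there. These works rely on the threefold minimal model program. We use their results on the base. The base also carries a moduli part, so we need the following extension. Mobile pairs are defined in Section~\ref{ss:mobile}.

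\begin{theorem}[Complements with a mobile part]\label{mobile}
Fix $R$ and $\ell\in\Z_{>0}$. There are integers $n$ and $p_0$ such that, in characteristic $p>p_0$, every projective lc mobile pair $(X,B+\frac1\ell\cM)$ with $\dim X\le3$, $X$ of Fano type, $\coeff B\subset\Phi(R)$ and $-(K_X+B+\frac1\ell\cM)$ nef has an $n$-complement.
\end{theorem}

We do not treat fourfolds that have no fibration as in Theorem~\ref{main}. The bounds on the characteristic are not effective.

\paragraph{\textbf{Plan of the argument}}
Section~\ref{s:fibres} factors $f$ rationally through a fibration whose generic fibre is birationally bounded. The hard case is a Fano threefold over an imperfect field. We bound it by propagating multiplicities along chains of curves, an idea from the boundedness proofs of Campana, Nadel and Koll\'ar--Miyaoka--Mori \cite{KMM}. Our families of curves may be inseparable, so we replace deformation theory by $F$-adjunction \cite{Fed,Sch}.

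In large characteristic a bounded family is the reduction of a family in characteristic zero. Section~\ref{s:cbf} uses weak semistable reduction \cite{AK} and b-semiampleness \cite{BFMT} there to compute every fibre threshold in characteristic $p$.

In characteristic zero the base is then of Fano type by Ambro's theorem \cite{Amb}, applied to a log Fano boundary. That boundary is unbounded and may be wild, and a wild boundary can have a moduli part that is not nef \cite[Section~5.3]{Fib}. Section~\ref{s:base} proves the necessary positivity for a small perturbation of a bounded boundary. The argument combines Patakfalvi's use of the relative Frobenius trace \cite{Pat} with an iteration modelled on Siu's \cite{Siu}. It plays the role that the genus-zero formula \cite[Theorem~5.9]{Fib} plays for threefolds. Section~\ref{s:complements} proves the theorems.

\section{Preliminaries}

The field $k$ is algebraically closed of characteristic $p>5$. A \emph{function field} is a finitely generated extension of $k$. The phrase ``for large $p$'' refers to a bound depending only on the data fixed in the statement. Divisors have rational coefficients, and DCC sets lie in $[0,1]$ and contain $0$ and $1$.

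\subsection{Valuations and forms}
A \emph{valuation} of a function field $\KK$ is a positive rational multiple of $\ord_E$, where $E$ is a prime divisor on a normal model. The conditions lc and klt are tested on all valuations. The restriction of a valuation to a subfield containing $k$ is trivial or is again a valuation. We write $v\mid w$ if $v$ restricts to $w$. For a finite-dimensional subspace $0\ne W\subset\KK$ put $v(W)=\min_{\psi\in W}v(\psi)$.

A \emph{form} on $\KK$ is a product $\omega=\varphi\omega_0$, where $\omega_0$ is a nonzero differential form of top degree and $\varphi\in\KK^*\otimes\Q$. Its \emph{index divides $n$} if $\varphi^n$ comes from $\KK^*$. Relative forms are defined in the same way. Put
\[
 A_\omega(\ord_E)=1+\ord_E\omega,
\]
and extend $A_\omega$ homogeneously. Field extensions of degree less than $p$ are tame, so they do not change $A_\omega$.

Let $(Y,\Sigma)$ be snc, and count $Y$ among its strata. Suppose that an effective Cartier divisor $H$ contains no stratum and has multiplicities at most $1/s$ on each stratum. Fedder's criterion \cite{Fed} then shows that
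\begin{equation}\label{fedder}
 (Y,\Sigma+sH)\text{ is $F$-pure, and hence lc.}
\end{equation}

\subsection{Mobile pairs}\label{ss:mobile}
A \emph{mobile pair} $(X,B+\frac1\ell\cM)$ consists of a boundary $B$ and a linear system $\cM$ without fixed components, possibly zero, such that $N=-(K_X+B+\frac1\ell M)$ is $\Q$-Cartier for $M\in\cM$. Its log discrepancy $a(v)$ is the maximum of $a(v,X,B+\frac1\ell M)$ over $M\in\cM$. Thus it is a generalized pair whose nef part becomes free after multiplication by $\ell$. An \emph{$n$-complement}, for $\ell\mid n$, is a boundary $B^+\ge B$ such that $(X,B^++\frac1\ell\cM)$ is lc and $n(K_X+B^++\frac1\ell M)\sim0$. A \emph{$\Q$-complement} is an $n$-complement for some $n$.

Suppose $N\sim_\Q f^*L$. Write $\cM=\{M+\Div\psi:0\ne\psi\in W\}$ and choose a form with $\Div\omega+B+\frac1\ell M=-f^*L$. Then
\begin{equation}\label{discrepancy}
 a(v)=A_\omega(v)-\tfrac1\ell v(W)+v(L).
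\end{equation}

Bertini's theorem can fail for $\cM$. We use two substitutes. First, if $\dim X\le3$, an lc mobile pair has a log resolution on which $\cM$ is free. There, at most three of any number of general members pass through one point. If $\bar M$ is the average of sufficiently many general members, \eqref{fedder} gives $a(v,X,B+\frac1\ell\bar M)\ge a(v)/2$ for all $v$. We call this \emph{averaging}. It also applies when $B$ has negative coefficients.

Second, one can take the \emph{generic member}. Let $\psi_j$ be a basis of $W$, let $u=(u_j)$ be variables, and consider the form $\tilde\omega=(\sum u_j\psi_j)^{-1/\ell}\,\omega\wedge du$ on $\KK(u)$.

\begin{lemma}\label{generic}
Let $\tilde v$ be a valuation of $\KK(u)$ which is trivial on $k(u)$, and let $v=\tilde v|_\KK$. Then $A_{\tilde\omega}(\tilde v)\ge A_\omega(v)-\frac1\ell v(W)$, where the right side is zero if $v$ is trivial. Equality holds for the Gauss extension of $v$. In particular the generic member of an lc mobile pair gives an lc pair over $k(u)$.
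\end{lemma}
\begin{proof}
We may assume $v(\psi_1)=v(W)$. Put $u_1'=\sum u_j\psi_j/\psi_1$. Then $\tilde v$ has a centre on $\Spec\OO_v[u_1',u_2,\dots]$, where the closed fibre and $\{u_1'=0\}$ form an snc divisor. Hence $A_{\omega\wedge du}(\tilde v)\ge A_\omega(v)+\tilde v(u_1')$ and $\tilde v(u_1')\ge0$. Both are equalities for the Gauss extension.
\end{proof}

\subsection{Results from the literature}
\begin{enumerate}[label=(\Roman*)]
\item\label{in:mmp} Threefolds over $F$-finite fields of characteristic $p>5$ have log resolutions \cite{CP}. The klt MMP holds for them, including the existence of Mori fibre spaces and the extraction of finitely many divisors of log discrepancy at most one \cite{Bir16,BW,DW,WalMFS}. On a $\Q$-factorial variety of Fano type and dimension at most three over $k$, every divisor has an MMP and nef divisors are semiample.
\item\label{in:acc} Uniformly for $p>5$, lc thresholds of excellent threefold pairs with DCC coefficients satisfy the ACC. For lc pairs with $K+B\equiv0$ on del Pezzo surfaces over arbitrary fields, coefficients in a DCC set lie in a finite subset \cite{WalACC}.
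\item\label{in:dp} For $p>5$, the $\epsilon$-lc del Pezzo surfaces are geometrically integral over their fields of constants and form a bounded family \cite[Corollary~5.5]{BT}, \cite[Theorem~5.12]{BM}.
\item\label{in:surf} Theorem~\ref{mobile} holds in dimension at most two \cite[Lemma~3.13 and Theorem~3.25]{Fib}.
\item\label{in:three} For large $p$, Theorem~\ref{mobile} holds when $\cM=0$, and threefolds over $k$ with an $\epsilon$-lc log Fano boundary form a bounded family. Also $H^i(X,D)=0$ for $i>0$ if $X$ is a threefold of Fano type, $D$ is an integral $\Q$-Cartier divisor, and $D-(K_X+\Delta)$ is nef and big for a klt boundary $\Delta$ \cite[Theorems~1.1--1.3]{J3}; see also \cite{Liu}.
\item\label{in:zero} In characteristic zero, a projective lc pair of dimension at most three with $K+B\equiv0$ and DCC coefficients satisfies $n(K+B)\sim0$ for a bounded $n$ \cite{HMX14,JL}. The moduli part of an lc-trivial fibration whose boundary is effective on the generic fibre is b-semiample \cite{BFMT}.
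\end{enumerate}

\section{Bounded generic fibres}\label{s:fibres}

We first give a numerical criterion for birational boundedness. We then verify it for Fano threefolds of Picard number one over a function field. The last subsection reduces an arbitrary generic fibre to this case or to lower dimension.

\subsection{Smooth models}
Let $(G,B)$ be a projective geometrically integral pair of dimension $r$ over a field. A \emph{smooth model} is a smooth projective variety $\bar G$ birational to $G$, with a geometrically snc divisor $\bar\Sigma$, such that every prime divisor on $\bar G$ outside $\bar\Sigma$ is a divisor on $G$ outside $\Supp B$. A set of pairs is \emph{birationally bounded} if its members have smooth models with very ample divisors $\bar A$ for which $\bar A^r$ and $\bar\Sigma\cdot\bar A^{r-1}$ are bounded.

Consider a geometrically integral projective variety of bounded dimension and degree, with a divisor of bounded degree. For large $p$ it has a bounded log resolution that is log smooth over the ground field. To see this, spread out resolutions from the characteristic-zero points of the parameter space and use noetherian induction, as in \cite[Lemma~5.2]{Fib}.

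The next lemma replaces a vanishing argument of \cite{HMX13} by Keeler's regularity argument \cite{Kee}.

\begin{lemma}\label{model}
Fix $r$ and $b$. Let $Y$ be a regular projective geometrically integral variety of dimension $r$ over an $F$-finite field, and let $\Sigma$ be an snc divisor. Let $|A|$ be free and birational, and let $H$ be nef with $H-A$ effective. Suppose that $H^r\le b$ and $(K_Y+\Sigma)\cdot H^{r-1}\le b$. For large $p$, the pairs $(Y,\Sigma)$ are birationally bounded, and $H\cdot\bar A^{r-1}$ is bounded on a common model.
\end{lemma}
\begin{proof}
Let $\pi:Y\to Y_0$ be the birational contraction defined by $A$. For $e\gg0$ the sheaf $F^e_*\pi_*\omega_Y(\Sigma)\otimes\OO((r+1)A)$ is $0$-regular by Serre vanishing, hence globally generated. The trace $F^e_*\pi_*\omega_Y(\Sigma)\to\pi_*\omega_Y(\Sigma)$ is surjective in codimension one. Hence all fixed components of $|K_Y+\Sigma+(r+1)A|$ are $\pi$-exceptional. Let $M$ be the mobile part. The same argument shows that $|K_Y+(r+1)A|$ is nonempty. Therefore
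\[
 \Sigma\cdot A^{r-1}\le M\cdot A^{r-1}\le M\cdot H^{r-1}\le(r+2)b .
\]
Also $A^r\le b$. Take a bounded log resolution of the images of $Y$ and $\Sigma$ under $|A|$. Let $\bar\Sigma$ consist of its exceptional divisors and the transform of $\Sigma$. Then $b'A-\bar A$ is big for a bounded $b'$, which bounds $H\cdot\bar A^{r-1}$.
\end{proof}

\subsection{Multiplicities along curves}
In this subsection $K$ is separably closed and $F$-finite. For a curve $G$ over $K$, all degrees, including $D\cdot G$, are computed on the normalization $\bar G$ of $(G_{\bar K})_{\rm red}$.

\begin{lemma}\label{propagate}
Let $X$ be a $\Q$-factorial projective threefold over $K$, and let $\cD\subset|D|$ have no fixed components. Let $G$ be a curve in its base locus, let $x\in G$ be a closed point at which $X$ is regular, and let $\mu\ge1$ be the degree of the divisor defined by $\fm_x\OO_{\bar G}$. There is a real number $c\ge1/\mult_G\cD$ such that
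\[
 \mu(c\mult_x\cD-3)\le2+(K_X+cD)\cdot G .
\]
If $G$ is singular at $x$, then also $\mu\le2+(K_X+cD)\cdot G$.
\end{lemma}
\begin{proof}
Let $I$ be the maximal ideal of the regular two-dimensional ring $\OO_{X,G}$. The base ideal $\mathfrak b$ of $\cD$ in this ring is $I$-primary. For $q=p^e$ let $\nu$ be the largest integer with $\mathfrak b^\nu\not\subset I^{[q]}$. Then $\floor{(q-1)/\mult_G\cD}\le\nu\le2q$. Let $c$ be a limit point of $\nu/q$.

Choose a sum of $\nu$ members of $\cD$ whose equation is not in $I^{[q]}$. A fixed power of $I$ multiplies this equation into $I^{[q]}$. Fix two divisors whose equations generate $I$. Adding a bounded number of copies of them, we obtain a divisor $\Theta$ with equation in $(I^{[q]}:I)\setminus I^{[q]}$. Adding one of finitely many effective divisors not containing $G$, we make $(q-1)K_X+\Theta$ Cartier.

By Fedder's lemma, the trace $F^e_*\OO_X((1-q)K_X-\Theta)\to\OO_X$ induces a nonzero map
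\[
 F^e_*\mathcal L\to\OO_G,\qquad \deg\mathcal L=-(qK_X+\nu D)\cdot G+O(1).
\]
Since $\fm_x^{(j+2)q}\subset(\fm_x^j)^{[q]}$, its image lies in $\fm_x^j$ for an integer $j\ge0$ with $j\ge(\nu/q)\mult_x\cD-3$.

Let $G^\nu$ be the normalization of $G$ and $\mathfrak c$ the conductor. The restriction of the map to $F^e_*(\mathfrak c\mathcal L)$ is nonzero and $\OO_{G^\nu}$-linear. Its image is an ideal of $\OO_{G^\nu}$ contained in $\OO_G$, so it lies in $\mathfrak c$. Thus we may take $j\ge1$ when $G$ is singular at $x$. Duality for the Frobenius of $G^\nu$, together with $\deg K_{G^\nu}\ge-2$, gives
\[
 qj\mu\le2(q-1)-\deg\mathcal L+O(1).
\]
Divide by $q$ and pass to the limit.
\end{proof}

In particular, if $D\cdot G\le d$ and $K_X\cdot G\le\kappa$ with $d,\kappa\ge0$, then
\begin{equation}\label{prop}
 \mult_x\cD\le d+(5+\kappa)\mult_G\cD .
\end{equation}
This also holds when $G$ is not a base curve. It is homogeneous, so it applies to rational multiples of linear systems.

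For a prime divisor $S$ on a $\Q$-factorial threefold $W$, let $S'$ be the minimal resolution of the normalization of $(S_{\bar K})_{\rm red}$. By adjunction and Tanaka's base change formula \cite{Tan},
\begin{equation}\label{subadj}
 (K_W+S)|_{S'}-K_{S'}\text{ is $\Q$-linearly equivalent to an effective divisor.}
\end{equation}

\begin{lemma}\label{exceptional}
Let $X$ be a $\Q$-factorial $\epsilon$-lc projective threefold over $K$, and let $E$ be an exceptional divisor over $X$. There are a $\Q$-factorial model $W\to X$ containing $E$ and a family of curves $C$ covering $E$, contracted over $X$, with $K_W\cdot C\le-E\cdot C\le6/\epsilon$.
\end{lemma}
\begin{proof}
On a log resolution containing $E$, let $\Gamma$ be $1-\epsilon/2$ times the reduced exceptional divisor. The $(K+\Gamma)$-MMP over $X$ contracts every exceptional divisor. Let $W\to W'$ be the step contracting $E$. On the contracted curves,
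\[
 (K_W+E)\cdot C\le(K_W+\Gamma)\cdot C+\tfrac\epsilon2E\cdot C<\tfrac\epsilon2E\cdot C<0 .
\]
By \eqref{subadj}, $K_{E'}$ is not pseudo-effective over $W'$. So $E'$ is covered by contracted curves with $K_{E'}\cdot C\ge-3$, which are fibres of a ruling or transforms of lines. These curves satisfy $(K_W+E)\cdot C\ge-3$, and the bounds follow.
\end{proof}

\subsection{Fano threefolds over function fields}

\begin{theorem}\label{fano}
Fix $0<\epsilon\le1$. There is a number $b$ with the following property for large $p$. Let $F$ be a geometrically integral $\Q$-factorial $\epsilon$-lc Fano threefold of Picard number one over a function field. Then $|-mK_F|$ is birational for some $m\ge1$ with $(-mK_F)^3\le b$.
\end{theorem}
\begin{proof}
Enlarge $k$ so that it is uncountable; this does not change numerical classes. Let $K$ be the separable closure of the ground field, and let $X\to F_K$ be a small $\Q$-factorialization. The hypothesis on the Picard number becomes:
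\begin{itemize}
\item[$(*)$] the sum of the Galois conjugates of a prime divisor on $X$ is numerically a positive multiple of $-K_X$.
\end{itemize}

We first recall an argument of Musta\c t\u a and Schwede \cite{MS}. Let $P$ be a positive integral multiple of $-K_F$ with Seshadri constant greater than six at very general points. For $q=p^e\gg0$, Serre vanishing on blowups shows that $K_F+qP$ separates $3q$-jets at any two very general $K$-points, and $4q$-jets at one. We have $\fm^{3q}\subset\fm^{[q]}$ and $\fm^{4q}\subset(\fm^2)^{[q]}$. The trace $F^e_*\OO(K_F+qP)\to\OO(K_F+P)$ is surjective at smooth points. Hence $|K_F+P|$ separates such points and tangent vectors, and is birational.

Taking $P=-K_F$ shows that the Seshadri constant of $-K_F$ is at most six. So we can choose $H=-mK_X$ with Seshadri constant in $(6,12]$ at very general points. Then $|H|$ is birational. We assume that $H^3$ is very large and derive a contradiction.

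\emph{Step 1. Surfaces of small degree.} Fix $c$. We claim that, if $H^3$ and $p$ are large in terms of $c$ and $\epsilon$, only countably many geometrically integral divisors $S$ satisfy $H^2\cdot S\le c$.

Otherwise a smooth curve $C$ in the Hilbert scheme parametrizes such divisors. Let $S_1,S_2$ be members of this family or of its Galois conjugates. The Hodge index theorem gives $H\cdot(S_1+S_2)^2\le4c^2/H^3$, so $H\cdot S_1\cdot S_2<1$. Every curve through a very general point has degree greater than six. Hence only one of these divisors passes through such a point.

It follows that the family is Galois invariant, and $(*)$ gives
\[
 S\equiv\lambda H,\qquad 0<\lambda\le c/H^3 .
\]
It also follows that the universal family maps generically injectively to $X$. This map is generically \'etale, because a tangent vector to $C$ is a nonzero section of the normal sheaf of $S$. So the members are the fibres of a rational map $X\dashrightarrow C$. Since $H\cdot S^2>0$, they have a base curve. Take a log resolution $Y\to X$ that resolves this map and $|H|$. Let $\Sigma$ be its reduced exceptional divisor and $V$ its generic fibre over $C$.

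Call a divisor $E\subset Y$ \emph{dicritical} if it dominates $\Gamma\times C$ for a curve $\Gamma\subset X$. Every base curve gives one. For a general member $S$ we claim that
\begin{equation}\label{dicritical}
 a(E,X)\le2\ord_ES .
\end{equation}
The surface $\Spec\OO_{X,\Gamma}$ is klt, so it has a rational singularity. It therefore has a $\Q$-factorial model $W$ whose only exceptional curve is $E$. Compute degrees over the field of constants of the normalization of $E$. Adjunction gives $a(E,X)E^2=(K_W+E)\cdot E\ge-2$. Since $E$ dominates $C$, the strict transform $S_W$ meets $E$ at a regular point of $W$. Thus $-\ord_E(S)E^2=S_W\cdot E\ge1$, which proves \eqref{dicritical}.

Only dicritical components of $\Sigma$ have $E\cdot V\cdot H>0$. By \eqref{dicritical},
\[
 (K_V+\Sigma|_V)\cdot H\le\sum_Ea(E,X)\,E\cdot V\cdot H\le2H\cdot S^2<2,
 \qquad (H|_V)^2\le c .
\]
Lemma~\ref{model} gives a bounded smooth model $(\bar V,\bar\Sigma)$ of $(V,\Sigma|_V)$. The trace of a divisor from $X$ on a model of $V$ means the pushforward of its pullback. On $\bar V$, the trace of $-K_X$ has bounded degree and the trace of $2S$ has degree $O(\lambda)$.

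Fix a dicritical $E$ and a free system $|-jK_X|$. The latter induces a system without fixed curves on $\bar V$, with self-intersection $O(j^2)$. Blow up the successive centres of $E$ for as long as they are points at which this system has multiplicity at least $j\epsilon/2$. Each blowup lowers the self-intersection by at least $(j\epsilon/2)^2$, so their number is bounded. Let $V_1$ be the result and $\Sigma_1$ the union of the transform of $\bar\Sigma$ and the new curves.

Let $jL\in|-jK_X|$ be general. Its normalized trace $L_1$ on $V_1$ has multiplicity less than $\epsilon/2$ at the centre of $E$. Since $S$ is nef, the trace $\Delta_1$ of $2S$ on $V_1$ is at most the pullback of its trace on $\bar V$. So $\Delta_1$ has multiplicities $O(\lambda)$, and we may assume that they are less than $\epsilon/2$. The sub-boundary induced on $V_1$ by $(X,L+2S)$ is at most
\[
 (1-\epsilon)\Sigma_1+\epsilon\cdot\tfrac1\epsilon(L_1+\Delta_1).
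\]
Near the centre of $E$ this is a convex combination of an lc boundary and a klt boundary. Since $K_X+L+2S$ is nef, the negativity lemma gives $a(E,X,L+2S)>0$. This contradicts \eqref{dicritical}.

\emph{Step 2. Mobile systems with a point of high multiplicity.} Fix $t>0$. We claim that, for large $H^3$ and $p$, every very general $K$-point $x$ admits a system $\cD\subset|D|$ without fixed components and an integer $j>0$ such that $|jH-D|\ne\varnothing$ and $\mult_x\cD>tj$.

Suppose not, and filter $H^0(X,jH)$ by the order of vanishing at $x$. Remove the fixed part from each step of the filtration. The corresponding graded piece then embeds in a space of ternary forms of one degree, which is at most $tj$. Since $h^0(jH)\sim j^3H^3/6$, for $j\gg0$ some member of $|jH|$ has multiplicity at least $jH^3/4t^2$ at $x$. One of its components $S$ satisfies
\[
 H^2\cdot S\le c\mu,\qquad c=4t^2,\quad\mu=\mult_xS>0 .
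\]

Let $\hat X$ be the blowup of $x$, with exceptional divisor $E_x$, and let $\hat S$ be the strict transform of $S$. By semicontinuity of Seshadri constants, curves through a very general point of $\hat S'$ have $H$-degree greater than six. The surface MMP then shows that $K_{\hat S'}+H$ is pseudo-effective. Intersect it with the nef divisor $H-E_x$ and use \eqref{subadj}:
\[
 0\le(K_X+S+H)\cdot S\cdot H-\mu(\mu-2)\le c\mu+\frac{c^2\mu^2}{H^3}-\mu(\mu-2).
\]
If $H^3\ge2c^2$, this gives $\mu\le2c+4$. For $p>\mu$ the divisor $S$ is geometrically integral, since otherwise $p$ would divide $\mu$. Its degree is bounded and $x$ is very general, so this contradicts Step~1.

\emph{Step 3. A chain of three curves.} We use Step~2 with $t$ large in terms of $\epsilon$, and divide $\cD$ by $j$. A curve in a covering family has nonnegative degree on effective divisors, so it satisfies $D\cdot G\le H\cdot G$. This applies to every curve through a very general point.

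Through a very general $x$ there is a curve $G$ with $H\cdot G\le13\mu$, where $\mu$ is as in Lemma~\ref{propagate}. It is a base curve of $\cD$. The first inequality of that lemma gives $c\le5/(t-13)\le1/26$. The second then gives $\mu\le4$. Hence $X_{\bar K}$ has a covering family of curves $G$ with $H\cdot G\le52$. Take such a family $U\to T$ with $U$ normal, projective and generically finite over $X_{\bar K}$.

Choose a surface swept out by a one-parameter family of general members. By $(*)$, the union of its conjugates meets a general $G$. Its preimage in $U$ therefore contains a divisor dominating $T$. This divisor defines a divisor $E$ over $X$.

If $E$ lies on $X$, put $W=X$; then $E$ is covered by curves $C$ of a conjugate family. Otherwise take $W$ and $C$ from Lemma~\ref{exceptional}. In both cases a general strict transform $G_W$ meets $E$ at a general point, and each general point of $E$ lies on such a curve. For any $\cD$ from Step~2, intersecting its pullback with $G_W$ gives $\ord_E\cD\le52$ and $\cD_W\cdot G_W\le52$. Hence
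\[
 \cD_W\cdot C\le312/\epsilon,\qquad K_W\cdot C\le6/\epsilon .
\]

Take a very general $x$, its system $\cD$, and a member $G$ through $x$. Let $y\in G_W\cap E$ be a point that is general on $E$, and let $C$ pass through $y$. Apply \eqref{prop} on $X$ at $x$, and then on $W$ at $y$:
\[
 \mult_y\cD_W\ge\mult_G\cD\ge\frac{t-52}5,\qquad
 \mult_C\cD_W\ge\frac{(t-52)/5-312/\epsilon}{5+6/\epsilon}>52 .
\]
So every member $G'_W$ through a general point of $C$ is a base curve of $\cD_W$. There are infinitely many such curves, but $\cD_W$ has no fixed component. This is the contradiction.
\end{proof}

\subsection{Choosing the fibration}

\begin{proposition}\label{fibration}
Fix a DCC set $\Phi$. There is a birationally bounded set $\cP$ of lc pairs of dimension at most three, with $K+B\sim_\Q0$ and coefficients in $\Phi$, such that the following holds for large $p$.

Let $F$ be a variety of Fano type over a function field $K=H^0(F,\OO_F)$, with $1\le\dim F\le3$. If $\dim F=3$, assume that $F$ is geometrically integral. Then there are a field $K\subset\LL\subset K(F)$ and a positive-dimensional normal projective model $G$ of $K(F)/\LL$ with the following property.

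Let $u$ be a finite, possibly empty, set of variables. Let $(F_{K(u)},B)$ be lc with $K_F+B\sim_\Q0$ and $\coeff B\subset\Phi$. Then its crepant transform on $G_{\LL(u)}$ belongs to $\cP$, and has coefficient one along every divisor of $G$ that is not on $F$.
\end{proposition}
\begin{proof}
Choose $0<\epsilon<1$ such that no lc log Calabi--Yau boundary on a conic or a del Pezzo surface, with coefficients in $\Phi\cup(1-\epsilon,1]$, has a coefficient in $(1-\epsilon,1)$. This is possible by \ref{in:acc} and, for conics, by counting degrees.

We may assume that $F$ is $\Q$-factorial. Extract all divisors with $a(E,F)<\epsilon$. The resulting variety is $\epsilon$-lc and its canonical divisor is not pseudo-effective. The MMP gives an $\epsilon$-lc Mori fibre space $F'\to V$. The crepant transform of $B$ on $F'$ has coefficients in $\Phi\cup(1-\epsilon,1]$, so its positive coefficients are bounded below.

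If the relative dimension is at most two, let $G$ be the generic fibre. The extracted divisors on $G$ have coefficient one by the choice of $\epsilon$. The variety $G$ is a smooth conic or is bounded by \ref{in:dp}, and the support of its boundary has bounded degree.

Otherwise $F'$ is a Fano threefold of Picard number one. Apply Theorem~\ref{fano}. Then apply Lemma~\ref{model} to a log resolution, with $\Sigma$ the union of the exceptional divisors and the support of the boundary. A smooth model of the pair on $F'$ is also a smooth model of $(F,B)$. So we take $\LL=K$ and $G=F$.
\end{proof}

\section{A canonical bundle formula for bounded fibres}\label{s:cbf}

Fix a set $\cP$ as in Proposition~\ref{fibration}. We place its members in finitely many weakly semistable families defined over a localization of $\Z$. Thresholds in such families commute with every base change, including inseparable ones.

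\subsection{Rigid divisors and thresholds}
Call a reduced divisor $E$ on a smooth projective variety $Y$ \emph{rigid} if, for each divisor $\cA$, there is an integer $c$ with
\[
 H^0(Y\setminus E,j\cA)=H^0(Y,j\cA+jcE)\qquad\text{for all }j>0 .
\]
This property is preserved by field extension.

\begin{lemma}\label{rigid}
Let $(Y,\Sigma)$ be an snc smooth model of an lc pair $(G,B)$ with $K_G+B\sim_\Q0$. Suppose that every divisor on $G$ which is monomial with respect to $\Sigma$ appears on $Y$. Let $E$ be a sum of components of $\Sigma$ that are not on $G$ and have positive log discrepancy for $(G,B)$. Then $E$ is rigid.
\end{lemma}
\begin{proof}
The crepant sub-boundary $B_Y$ satisfies $B_Y\le\Sigma$, and $E\subset\Supp(\Sigma-B_Y)$. Let $D$ be a divisor on $G$ that is not on $Y$. It is not monomial, so $a(D,Y,\Sigma)\ge1$. Since
\[
 1\ge a(D,G,B)=a(D,Y,\Sigma)+\ord_D(\Sigma-B_Y),
\]
its centre is not contained in $E$. Hence the poles on $G$ of a function in $H^0(Y\setminus E,j\cA)$ are bounded by $j$ times a fixed Cartier divisor. Pulling this divisor back bounds the poles along $E$.
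\end{proof}

A projective morphism $g:(\cY,\cD)\to(\cT,\partial)$ is \emph{weakly semistable} if $(\cT,\partial)$ is projective and snc, and $g$ is flat and log smooth with geometrically reduced and connected fibres. Let $\rho$ be a relative form. Suppose that its divisor, as a section of the relative log canonical bundle, is $g^*\Lambda+\cG$, where $\Lambda$ is supported on $\partial$ and $\cG\ge0$ is supported on $\cD$.

Take an $\LL$-point of $\cT\setminus\partial$, a form $\theta$ on $\LL$ and a valuation $w$ of $\LL$. The base change $Y_w$ to the valuation ring of $w$ is again log smooth. Its boundary $D_w$ is the union of the closed fibre and the horizontal boundary. For $v\mid w$ we have
\begin{equation}\label{threshold}
 A_{\rho\wedge\theta}(v)=a(v,Y_w,D_w)+v(\cG)+w(\Lambda)+A_\theta(w).
\end{equation}
The first two terms are nonnegative. If $\cG$ does not contain the closed fibre, the minimum over $v$ is $w(\Lambda)+A_\theta(w)$, attained at a component of that fibre. Otherwise the infimum is strictly larger.

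\subsection{Universal families}

\begin{proposition}\label{families}
There are integers $p_0>n$ and finitely many data $(g,\rho,\Lambda,\cG)$ as above, defined over $\Z[1/p_0!]$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item The index of $\rho$ divides $n$, the divisor $n\Lambda$ is globally generated, and $\cG$ contains no fibre.
\item Let $(G,B)\in\cP$ be defined over $\LL$, with $p>p_0$. There are a Galois extension $\LL'/\LL$ of degree at most $n$ and an $\LL'$-point of some $\cT\setminus\partial$ whose fibre is birational to $G_{\LL'}$. On $G_{\LL'}$ we have $\Div\rho=-B$. Every prime divisor of the fibre outside $\cD$ is a divisor on $G_{\LL'}$ outside $\Supp B$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Step 1. Finitely many boundaries.} The smooth models $(\bar G,\bar\Sigma)$ are fibres of one family over a scheme of finite type over $\Z$. Stratify the base, discard finitely many characteristics and pass to finite \'etale covers. We may then assume that the base is integral with generic point of characteristic zero, and that all strata have geometrically irreducible fibres. This costs a Galois extension of $\LL$ of bounded degree.

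For a given member, let $\bar B\le\bar\Sigma$ be the crepant sub-boundary. Its coefficients define a divisor on the whole family. Blow up strata in the family until the hypothesis of Lemma~\ref{rigid} holds for this member. Let $E$ be the sum of all boundary components that are not on $G$ and have coefficient less than one. It is rigid.

On the geometric generic fibre we have $K+\bar B\equiv0$, and $E$ has numerical dimension zero by semicontinuity of $h^0$. Raise the coefficients along $E$ to one and run the MMP in characteristic zero. It contracts exactly $E$. The output is an lc pair, crepant to $(\bar G,\bar B)$, with coefficients in $\Phi$. By \ref{in:zero}, a bounded multiple of $K+\bar B$ is principal.

On the original family, the coefficients of $\bar B$ are at most one and have bounded denominators, and the degree of $\bar B$ is fixed. Hence only finitely many $\bar B$ occur.

\emph{Step 2. Compactification.} Fix one of them, and a relative form $\rho$ with divisor $-\bar B$ on the generic fibre. By Step~1 and \ref{in:zero}, after a finite extension its moduli part descends to a semiample divisor on a projective model of the base.

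By \cite{AK,ADK}, there is a weakly semistable model $g$ over an alteration $\cT$ of this model. We may assume that $\cY\setminus\cD$ embeds in the complement of $\bar\Sigma$, and that $\rho$ has no zeros or poles there. Let $\Lambda$ be the largest divisor on $\cT$ for which $\cG\ge0$. By \eqref{threshold} at the prime divisors of $\cT$, the divisor $\Lambda$ is the moduli part, so it is semiample. Since the moduli part descends to $\cT$, the same formula at all other valuations shows that $\cG$ contains no fibre.

All these properties spread out over a localization of $\Z$. They give (ii) over a dense open subset of the original base. Noetherian induction completes the proof.
\end{proof}

We may replace $n$ by any fixed multiple, after increasing $p_0$.

\begin{theorem}[Effective formula]\label{cbf}
Put $\ell'=n\cdot n!$. Let $(G,B)\in\cP$ be defined over a function field $\LL$ with $p>p_0$. Then $n(K_G+B)\sim0$. Let $\omega$ be a form on $\LL(G)$ of index dividing $n$, with divisor $-B$ on $G$, and let $\theta_0$ be a form of index one on $\LL$. There is a finite-dimensional subspace $W\subset\LL$ such that
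\[
 \min_{v\mid w}A_\omega(v)=A_{\theta_0}(w)-\tfrac1{\ell'}w(W)
\]
for every valuation $w$ of $\LL$.
\end{theorem}
\begin{proof}
Take $\LL'$ as in Proposition~\ref{families}. The first assertion holds over $\LL'$, hence over $\LL$. We can write $\omega=\chi^{1/n}\rho\wedge\theta_0$ with $\chi\in\LL'^*$. Let $\psi_j\in\LL'$ be obtained by pulling back generating sections of $n\Lambda$ and dividing by $\chi$.

The extension is tame and Galois, so the minimum can be computed over any extension $w'$ of $w$. By \eqref{threshold} it equals $A_{\theta_0}(w)-\frac1n\min_jw'(\psi_j)$. In particular $\min_jw'(\psi_j)$ does not depend on $w'$.

Let $W$ be spanned by the coefficients of the polynomial
\[
 \operatorname{Norm}_{\LL'/\LL}\Bigl(\sum z_j\psi_j\Bigr)^{n!/[\LL':\LL]}.
\]
Gauss's lemma gives $w(W)=n!\min_jw'(\psi_j)$.
\end{proof}

\section{Fano type of the base}\label{s:base}

We first prove a positivity statement for a semistable family at one prime divisor of the base. The boundary may have negative coefficients, so no minimal model of the family is needed. We then apply this statement at finitely many lc places of the base.

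\subsection{Iterating the Cartier operator}
Let $T$ be a normal projective variety, and let $U\subset T$ be a smooth open subset whose complement has codimension at least two. Let $g:Y\to U$ be a flat projective contraction from a smooth variety, with smooth generic fibre of dimension $r>0$. Let $D$ be a horizontal reduced divisor. We assume \emph{semistability}: over each point of codimension one the fibre is reduced, its sum with $D$ is snc, and its strata are smooth over the residue field.

\begin{lemma}\label{positivity}
Let $\rho$ be a relative form of index prime to $p$, whose divisor as a section of $\omega_{Y/U}$ satisfies
\[
 \Div\rho+D=g^*M+\cG-sH .
\]
Here $s>0$ has denominator prime to $p$, and $H$ is an effective horizontal Cartier divisor. The divisor $\cG\ge0$ is supported on $D$ and on vertical divisors, and contains no fibre over a point of codimension one. Let $E$ be the union of the components of $\cG$ that are vertical or have coefficient greater than one. Let $P\subset T$ be a prime divisor. Assume that:
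\begin{enumerate}[label=(\roman*)]
\item $E$ is rigid on the generic fibre;
\item $H$ contains no stratum of the geometric fibre over the generic point of $P$, and has multiplicities at most $1/s$ on each stratum.
\end{enumerate}
Then for every big Cartier divisor $A$ on $T$ there is a constant $C$ with the following property. For each rational $\eta>0$, the divisor $M+\eta A$ is $\Q$-linearly equivalent to an effective divisor whose coefficient along $P$ is at most $C\eta$.
\end{lemma}
\begin{proof}
The denominators of $M$ are prime to $p$. After multiplying $\rho$ by a root of a function on $T$, we may assume $P\not\subset\Supp M$. Fix $q=p^e$ such that $q-1$ clears the index of $\rho$ and the denominator of $s$. We use rational functions on the base change of $Y$ to the perfect closure of $k(T)$. The relative Frobenius trace defines a $q^{-1}$-linear operator on them:
\[
 \phi(\psi)=\Tr(\psi\,\rho^{1-q}).
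\]

\emph{Step 1. One component of the fibre.} Let $Y_1$ be a component of the fibre over $P$ that is not in $\cG$. We regard it as a variety over the perfect closure $\kappa$ of $k(P)$. Since $g$ is smooth at the generic point of $Y_1$, the operator $\phi$ commutes with restriction to $Y_1$.

Let $D_1$ be the snc divisor cut on $Y_1$ by $D$ and the other components. On $Y_1$ we have $\Div\rho\ge-D_1-sH$. By \eqref{fedder}, $\phi(F^e_*\OO_{Y_1})$ contains $\OO_{Y_1}$. By Serre vanishing we can choose a very ample divisor $\cA$ on $Y$, whose support does not contain $Y_1$, such that:
\begin{enumerate}[label=(\alph*)]
\item the restrictions of $H^0(Y,\cA)$ span $H^0(Y_1,\cA)$ over $\kappa$;
\item products of $q$ elements of $H^0(Y_1,\cA)$ span $H^0(Y_1,q\cA)$;
\item $\phi(H^0(Y_1,q\cA))$ contains $H^0(Y_1,\cA)$.
\end{enumerate}

\emph{Step 2. Iteration.} Put $c_j=j(1-1/q)$ and
\[
 R_j=\{\psi:\Div\psi+\cA+c_jg^*M\ge0\text{ outside }E\}.
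\]
Outside $E$ we have $\Div\rho\le g^*M$. The morphism $g$ is smooth in codimension one, and the trace is regular on its smooth locus. Therefore
\[
 \psi_1,\dots,\psi_q\in R_j\quad\Longrightarrow\quad\phi(\psi_1\cdots\psi_q)\in R_{j+1}.
\]
By (a)--(c) and induction, the $\kappa$-span of $R_j|_{Y_1}$ contains $H^0(Y_1,\cA)$ for every $j$. Each element of $R_j$ is a $p$-power root of a function on $Y$. We obtain divisors
\[
 G_j\sim_\Q\cA+c_jg^*M
\]
on $Y$ that are effective outside $E$ and have coefficient zero along $Y_1$.

\emph{Step 3. Return to the base.} In this step, ``bounded'' means bounded independently of $j$. By (i), the horizontal part of $G_j$ becomes effective after we add a fixed multiple of $E$. The numerical class of $G_j$ over $U$ is fixed. Intersect with $\cA^{r-1}$ and with the components of a fibre over a point of codimension one. Since this fibre is connected, the differences between the coefficients of $G_j$ along its components are bounded.

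Each such fibre has a component outside $E$. Hence $G_j+cE\ge0$ for a fixed $c$. Its coefficients over $P$ are bounded, because the one along $Y_1$ is zero.

Intersect $G_j+cE$ with $r$ general members of $|\cA|$, push forward, and divide by the degree of $\cA$ on a fibre. This gives effective divisors in the classes $c_jM+A'$, for a fixed $A'$, with bounded coefficient along $P$. Divide by $c_j$ and let $j$ tend to infinity. Since a fixed multiple of $A$ is $\Q$-linearly equivalent to $A'$ plus an effective divisor, the lemma follows.
\end{proof}

\subsection{A model of the base}
Let $X$ be a normal projective variety and let $\LL\subset k(X)$ be a function field. A prime divisor over $\LL$ is \emph{visible} if its valuation is proportional to the restriction of $\ord_D$ for a prime divisor $D\subset X$. By generic flatness, a projective model of $\LL$ contains all but finitely many visible divisors, and only finitely many others.

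\begin{proposition}\label{base}
Let $(X,B)$ be a projective lc pair with $X$ of Fano type. Let $f:X\to Z$ be a contraction with $-(K_X+B)\sim_\Q f^*L$ and $L$ nef. Let $k(Z)\subset\LL\subset k(X)$, where $\LL$ has transcendence degree at most three over $k$. Suppose that $k(X)/\LL$ has a model $G$ on which the crepant pair belongs to $\cP$ and has coefficient one along every divisor not on $X$.

If $p>p_0$, then $\LL$ has a $\Q$-factorial projective model $V$ of Fano type, with a morphism to $Z$, whose prime divisors are exactly the visible ones.
\end{proposition}
\begin{proof}
We may assume $\LL\ne k$. Choose a smooth projective model $V'\to Z$ of $\LL$ containing all visible divisors, and an effective ample Cartier divisor $A$ on it. As in \eqref{discrepancy}, write
\[
 a_0(v)=a(v,X,B)=A_\omega(v)+v(L),\qquad a_V(w)=\min_{v\mid w}a_0(v)\ge0 .
\]
By Theorem~\ref{cbf}, $a_V$ is the log discrepancy function of a mobile pair on $V'$, possibly with negative coefficients. It is at most one on visible divisors.

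In Steps 1--3 we extend $\LL$ to the field $\LL'$ of Proposition~\ref{families}, which changes no log discrepancy. Write $\omega=\rho\wedge\theta$.

\emph{Step 1. The lc places and a perturbation.} Choose a smooth projective model $V''$ of $\LL'$ mapping to $V'$ and $\cT$, with an snc divisor $\partial''$. We require $\partial''$ to contain $\Div\theta$, the preimages of $\partial$, $L$ and $A$, and all divisors that are ramified or not visible. The pullback of $\cY$ to $V''$ is toroidal.

As in \eqref{threshold}, $a_0(v)$ is the sum of the log discrepancy of $v$ for the toroidal boundary and its order along an effective toroidal divisor. So the valuations with $a_0=0$ are the rational points of a finite cone complex $\Delta_X$. Restriction maps $\Delta_X$ onto the subcomplex $\Delta_V$ of the cone complex of $\partial''$ on which $a_V=0$.

The order of a rational function is a continuous rational piecewise linear function on $\Delta_X$. Homogeneous coordinates of $X$ have only finitely many initial forms on $\Delta_X$. Hence the valuations in $\Delta_X$ have finitely many centres on $X$.

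Let $\Gamma_0$ be a klt boundary with $-(K_X+\Gamma_0)$ ample. Its log discrepancy is positive at the nonzero rational points of $\Delta_X$, hence at all nonzero points. Choose effective divisors $D_1,D_2\sim_\Q-(K_X+\Gamma_0)$ such that $D_1$ contains none of the above centres and $D_2$ contains every prime divisor $D\subset X$ with $\ord_DA>0$. For small $\sigma>0$ put
\[
 \Gamma_1=\Gamma_0+(1-\sigma)D_1+\sigma D_2 .
\]
Then $K_X+\Gamma_1\sim_\Q0$, and $a_1=a(\,\cdot\,,X,\Gamma_1)$ is positive on $\Delta_X\setminus0$. For some $\delta>0$ we have $\ord_D\Gamma_1\ge\delta\ord_DA$ for all $D\subset X$.

Write $\Gamma_1=-\Div(\varphi^{-1/m}\omega)$ with $\varphi\in k(X)^*$. For small $s>0$ with denominator prime to $p$, put $t=ms$ and
\[
 \rho_t=\varphi^{-s}\rho,\qquad
 a_t(v)=(1-t)a_0(v)+ta_1(v)=A_{\rho_t\wedge\theta}(v)+(1-t)v(L).
\]
Let $\alpha_t(w)=\inf_{v\mid w}a_t(v)$. If $w$ restricts to $\ord_Q$ for a visible $Q\subset V'$, then a divisor of $X$ above $Q$ gives
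\begin{equation}\label{visible}
 \alpha_t(w)\le1-t\delta\,w(A).
\end{equation}

For $w\in\Delta_V$ let $\mu(w)$ be the minimum of $a_1$ on the fibre of $\Delta_X$ over $w$. Then $\alpha_t\le t\mu$. The epigraph of $\mu$ is a finite union of rational polyhedral cones. So $\mu$ is lower semicontinuous, and it is positive away from zero. Subdivide $\Delta_V$ into rational simplicial cones $\tau$ such that $\mu$ agrees on the relative interior of $\tau$ with a linear function $\mu_\tau$. On the closed cone, $\mu_\tau\ge\mu$.

Choose a divisor $P_\tau$ whose valuation is in the relative interior of $\tau$. Let $T\to V''$ be a normal projective model containing all $P_\tau$; these include the rays of the subdivision.

\emph{Step 2. Application of Lemma~\ref{positivity}.} Pull $\cY$ back to the points of codimension at most one of $T$. Mark finitely many prime divisors of $T$, including those above $\partial''$, so that over every other one the fibre has no new strata and $\Div\varphi$ contains no further stratum. Subdivide the cone complex of this family so that $v(\varphi)$ is linear on every cone and all monomial divisors of $G$ appear.

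Adjoin a sufficiently divisible root of a function with simple zeros along the marked divisors. Over the resulting finite cover $T'$, a further projective subdivision gives a semistable family $(Y,D)\to U\subset T'$. This is the combinatorial part of semistable reduction \cite{KKMS,ALT}, which is valid in every characteristic. The family does not depend on $s$.

Let $H$ be the horizontal part of $\Div\varphi$ outside $D$. It contains no stratum, because $v(\varphi)$ is linear on cones. It is effective, because the horizontal divisors outside $D$ come from divisors on $X$ outside $\Supp B$. Let $M$ be the largest divisor on $T'$ for which the vertical part of
\[
 \cG=\Div\rho_t+D+sH-g^*M
\]
is effective. The horizontal coefficients of $\cG$ are values of $a_t$. For small $s$ they are nonnegative. Those exceeding one occur on divisors that are not on $G$ and have $a_0>0$. So Lemma~\ref{rigid} gives condition (i) of Lemma~\ref{positivity}. Condition (ii) holds for small $s$.

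For small $s$, the infimum defining $\alpha_t(\ord_Q)$ is attained at a monomial valuation, for every prime $Q\subset T$. This follows from \eqref{fedder} on a toroidal resolution over $T$. Monomial valuations, and the logarithmic orders of $\rho_t$ at them, are unchanged by the base change to $T'$. On $Y$ the minimum is attained at a component of the fibre. Consequently $M$ is the pullback of the divisor on $T$ with coefficients
\[
 \alpha_t(\ord_Q)-A_\theta(\ord_Q)-(1-t)\ord_QL .
\]
There are finitely many components over $P_\tau$. For small $s$ the minimizing one therefore has $a_0=0$, so $\alpha_t(P_\tau)=t\mu(P_\tau)$. Fix such an $s$.

The cover is totally ramified along $P_\tau$. Apply Lemma~\ref{positivity} there, with the pullback of $A$, and take norms. For small $\eta$ we obtain a form $\theta_\tau$ on $\LL'$ such that the function $b_\tau(w)=A_{\theta_\tau}(w)+(1-t)w(L)$ satisfies
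\begin{equation}\label{approx}
\begin{gathered}
 b_\tau(\ord_Q)\le\alpha_t(\ord_Q)+\eta\ord_QA\quad\text{for all }Q\subset T,\\
 b_\tau(P_\tau)\ge t\mu(P_\tau)-C\eta .
\end{gathered}
\end{equation}
If $\Delta_V$ is trivial, use any marked divisor to obtain one form satisfying the first line.

\emph{Step 3. Positivity on every cone.} Take $\eta\le t\delta/2$. By \eqref{visible} and \eqref{approx}, $-\Div\theta_\tau$ is effective on $V''\setminus\partial''$. The order of an effective divisor is concave on a cone of monomial valuations. Hence $t\mu_\tau-b_\tau$ is concave on $\tau$.

This function is at least $-O(\eta)$ at the generators of $\tau$, and at most $O(\eta)$ at the interior point $P_\tau$. By concavity it is $O(\eta)$ on the whole simplex spanned by the generators. For small $\eta$ we conclude that $b_\tau>0$ on $\tau\setminus0$.

\emph{Step 4. The model.} Let $b$ be the maximum of the functions $b_\tau$ and their Galois conjugates. The norm construction in Theorem~\ref{cbf} shows that $b$ is the log discrepancy function of a mobile pair on $V'$, possibly with negative coefficients. It is positive wherever $a_V=0$. On visible divisors $Q$ it is at most $1-\frac12t\delta\ord_QA$.

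On a common log resolution we see that $(1-\lambda)a_V+\lambda b$ is positive for small $\lambda>0$. Average the mobile parts and subtract $\frac12\lambda t\delta A$. We obtain a sub-klt divisor $\Delta$ on $V'$, with nonnegative coefficients along visible divisors, such that
\[
 -(K_{V'}+\Delta)\sim_\Q(1-\lambda t)L+\tfrac12\lambda t\delta A
\]
is ample. Add a general member of this class with small coefficients, and pass crepantly to a log resolution. Then raise the coefficient of every divisor that is not visible to a larger number in $(0,1)$. The result is a big klt boundary $\Delta'$ with $K+\Delta'\sim_\Q E\ge0$, where $\Supp E$ consists of exactly the divisors that are not visible.

Run its MMP over $Z$. Only components of $E$ are contracted, and $E$ becomes semiample over $Z$. For a Cartier divisor $D_Z$ on $Z$, every section of $jE+D_Z$ is a function in $H^0(X,f^*D_Z)=H^0(Z,D_Z)$. Thus $jE$ lies in the relative fixed part, and $E$ is contracted completely. The output $V$ has a big klt log Calabi--Yau boundary, so it is of Fano type.
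\end{proof}

\section{Global complements}\label{s:complements}

The preceding sections combine into a step that lowers the dimension. We use it first to prove Theorem~\ref{mobile}, and then once more for the fourfold.

\subsection{Descent to a lower dimension}

\begin{proposition}\label{descent}
Fix a DCC set $\Phi$ and an integer $\ell$. There are a DCC set $\Phi'$ and a multiple $\ell'$ of $\ell$ with the following property for large $p$. Let $(X,B+\frac1\ell\cM)$ be a projective lc mobile pair with $X$ of Fano type and $\coeff B\subset\Phi$. Let $f:X\to Z$ be a contraction with $\dim Z<\dim X$ and $N\sim_\Q f^*L$. Assume either that $\dim X\le3$, or that $\dim X=4$, $\dim Z>0$, $\cM=0$ and $L$ is nef.

Then there are a contraction $h:V\to Z$ and an lc mobile pair $(V,B_V+\frac1{\ell'}\cM_V)$ with $V$ of Fano type, $\dim V<\dim X$, $\coeff B_V\subset\Phi'$ and $N_V\sim_\Q h^*L$. For every multiple $n'$ of $\ell'$:
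\begin{enumerate}[label=(\roman*)]
\item an $n'$-complement on $V$ gives an $n'$-complement on $X$;
\item if $n'N_V$ is principal on the generic fibre over $Z$, then so is $n'N$.
\end{enumerate}
If $\Phi$ is hyperstandard, then $\Phi'$ can be chosen hyperstandard.
\end{proposition}
\begin{proof}
If $\dim X\le3$, apply \ref{in:surf} or \ref{in:three} to the output of a $(-K)$-MMP. This gives a complement $B_0$ of $(X,0)$ of bounded index. Enlarge $\Phi$ by its possible coefficients and by $1/\ell$.

The generic fibre of a contraction to a point or a curve is geometrically integral. So Proposition~\ref{fibration} applies to the generic fibre of $f$, and gives $\LL$ and $G$. Proposition~\ref{base} gives $V$. We apply it to $(X,B_0)$ if $\dim X\le3$, and to $(X,B)$ if $\dim X=4$.

Choose $\omega$ and $W$ as in \eqref{discrepancy}. By Lemma~\ref{generic}, the pair defined by the generic member on $G_{\LL(u)}$ belongs to $\cP$. Take $n$ in Theorem~\ref{cbf} divisible by $\ell$. Its first assertion lets us write $\omega=\lambda\omega_0$, where $\lambda\in\LL^*\otimes\Q$ and the index of $\omega_0$ divides $n$. Apply the formula to $\tilde\omega_0$ and $\theta_0\wedge du$, where $\theta_0$ is a form of index one on $\LL$. We obtain a space $\widetilde W\subset\LL(u)$.

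At a prime divisor of $\Spec\LL[u]$, the minimum in the formula is at most one. Indeed, this holds at a prime divisor of $\Spec k(X)[u]$ above it. Hence $\widetilde W\subset\LL[u]$. Let $W_V\subset\LL$ be spanned by the coefficients of its elements, and put $\theta=\lambda\theta_0$. Evaluating at Gauss extensions and using Lemma~\ref{generic}, we get
\begin{equation}\label{push}
 \min_{v\mid w}\bigl(A_\omega(v)-\tfrac1\ell v(W)\bigr)=A_\theta(w)-\tfrac1{\ell'}w(W_V).
\end{equation}
Through \eqref{discrepancy}, the data $\theta,W_V,L$ define $B_V$ and $\cM_V$. Their log discrepancy is $a_V(w)=\min_{v\mid w}a(v)\ge0$.

Let $Q\subset V$ be prime. It is visible, so some $D\subset X$ has $\ord_D|_\LL=m\ord_Q$. Let $b$ be the coefficient of $D$ in $B$. In the difference $a(D)-m\,a_V(Q)\ge0$ the contributions of $\lambda$ and $L$ cancel. So this difference is $j/\ell'$ for an integer $j\ge0$, and
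\[
 \coeff_QB_V=1-\frac{1-b-j/\ell'}m\in[0,1].
\]
These numbers form a DCC set. Suppose $b=1-r/i$ with $r\in R$. If $j=0$, the coefficient is in $\Phi(R)$. If $j>0$, then $i\le\ell'$, so the numerator takes finitely many values. This proves the last assertion.

An $n'$-complement on $V$ is given by $W_V$ and a form $\chi\theta$ of index dividing $n'$, where $\chi\in\LL^*\otimes\Q$. Monotonicity means $\Div_V\chi\le h^*L$. The index of $\chi\omega$ also divides $n'$. Every prime divisor on $X$ is trivial on $\LL$ or restricts to a divisor on $V$. Hence $\Div_X\chi\le f^*L$, so $\chi\omega$ and $W$ define a boundary $B^+\ge B$. The new pair is lc at valuations that are nontrivial on $\LL$, by \eqref{push}. Its other log discrepancies are unchanged. This proves (i).

The same comparison of indices, with $\chi\in k(Z)^*\otimes\Q$, proves (ii).
\end{proof}

\begin{corollary}\label{horizontal}
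In Proposition~\ref{descent}, the variety $Z$ is of Fano type, and the horizontal coefficients of $B$ have bounded denominators.
\end{corollary}
\begin{proof}
Repeat the descent until $h$ is birational, and use (ii). The image of a variety of Fano type of dimension at most three under a birational contraction is of Fano type.
\end{proof}

\subsection{Threefolds with a mobile part}
We follow the division into cases of \cite{Bir19}.

\begin{proof}[Proof of Theorem~\ref{mobile}]
By \ref{in:surf} we may assume that $X$ is a $\Q$-factorial threefold. The divisor $N$ is semiample, so $\Q$-complements exist. If $N$ is not big, apply Proposition~\ref{descent} to its contraction and then use \ref{in:surf}.

\emph{Step 1. Rounding.} There is an $\epsilon>0$ with the following property for large $p$. Let $(Y,\Delta+\frac1\ell\cM)$ be an lc mobile pair with rationally trivial log divisor, on a $\Q$-factorial threefold of Fano type. Suppose that $\Delta\ge C+(1-\epsilon)S$, where $S$ is reduced, $\coeff C\subset\Phi(R)$, and $C$ and $S$ have no common component. Then the MMP for $-(K_Y+C+S+\frac1\ell M)$ ends with an lc pair on which this divisor is nef.

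Indeed, the pair with boundary $\Delta$ stays lc on every model. For small $\epsilon$, so does the pair with boundary $C+S$, by threshold ACC \ref{in:acc} applied to the generic member. Suppose the MMP ends with a contraction of fibre type. Then $S$ has a horizontal component, and $K+C+tS+\frac1\ell M$ is relatively trivial for some $t\in[1-\epsilon,1)$. A sequence of such examples with $t\uparrow1$ and $p\to\infty$ contradicts Corollary~\ref{horizontal}.

A divisorial step of this MMP strictly lowers the log discrepancy of the contracted divisor. Hence no component of $S$ is contracted. Complements pull back along the MMP with the same index.

\emph{Step 2. An $\epsilon$-lc complement.} Fix a $\Q$-complement $\Delta$ of the given pair, and suppose that it is $\epsilon$-lc. Then $B$ has coefficients in a fixed finite set. After averaging, \ref{in:three} shows that $X$ is bounded. Since $N$ is nef, $\Supp B$ and the members of $\cM$ have bounded degree.

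The pair given by the generic member is lc by Lemma~\ref{generic}. For large $p$ it has a log resolution that is log smooth over $k(u)$. So $(X,B+\frac1\ell M)$ is lc for a general $M\in\cM$. By \ref{in:three} it has a complement of bounded index. Subtracting $\frac1\ell M$ gives a complement of the mobile pair.

\emph{Step 3. A plt centre.} Otherwise some divisor has log discrepancy less than $\epsilon$ for $\Delta$. Extract it if necessary; the extraction is of Fano type. Raise its coefficient, and all coefficients of $B$ above $1-\epsilon$, to one. By Step~1 we may assume that $B$ has coefficients in a fixed finite set, that $\floor B\ne0$, and that $N$ is nef. By the first paragraph we may also assume that $N$ is big.

Let $\Theta=B+\frac1\ell\bar M$ be an averaged boundary and let $\Gamma_0$ be a klt log Fano boundary. Write $N\sim_\Q A+E$, with $A$ ample and $E\ge0$ containing $\floor B$. For small $\delta>0$, consider
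\[
 (1-\delta)\Theta+\delta\Gamma_0\qquad\text{and}\qquad\Theta+\delta E .
\]
Both have ample negative log divisor. The first is klt and the second is not lc. On a fixed log resolution, the second has coefficients at least one only at lc places of $\Theta$.

Break ties at the lc threshold on the segment joining these divisors, and extract the resulting unique lc place $S$; compare \cite[Proposition~4.12]{Fib}. It is an lc place of $\Theta$. After this crepant replacement there is a plt boundary $\Gamma$ with $\floor\Gamma=S\subset\floor B$ and $-(K_X+\Gamma)$ ample.

\emph{Step 4. Lifting.} The surface $S$ is normal and of Fano type. For general $M$ write
\[
 \Diff_S(B-S+\tfrac1\ell M)=B_S+\tfrac1\ell M_S,
\]
where $M_S$ belongs to the mobile part $\cM_S$ of the restricted system. The mobile pair on $S$ is lc, and $B_S$ has coefficients in a fixed hyperstandard set \cite[Theorem~3.1]{Fib}. By \ref{in:surf} it has an $n$-complement $B_S^+$ with $n$ bounded and $nN$ integral.

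Represent $nN$ by a divisor not containing $S$. By \cite[Lemma~5 and Theorem~19]{BK} there is an exact sequence
\[
 0\to\OO_X(nN-S)\to\OO_X(nN)\to\OO_S(\floor{nN|_S})\to0 .
\]
The divisor $nN-S-(K_X+\Gamma-S)$ is ample, so $H^1(X,nN-S)=0$ by \ref{in:three}. Hence the section defining $B_S^+$ lifts. It gives $B^+\ge B$ with $n(K_X+B^++\frac1\ell M)\sim0$, inducing $B_S^+$ on $S$.

Choose an average $\bar M$ for which the adjoint pair on $S$ is lc. For $0<t<1$ consider $(1-t)(B^++\frac1\ell\bar M)+t\Gamma$. It is plt near $S$ by inversion of adjunction \cite[Theorem~3.2]{Fib}. Its negative log divisor is ample, so its non-klt locus is connected \cite[Theorem~4.12]{NT}. It is therefore plt everywhere. Letting $t$ tend to zero shows that $(X,B^++\frac1\ell\cM)$ is lc.
\end{proof}

\subsection{Fourfolds}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $N\sim_\Q f^*L$; then $L$ is nef. Proposition~\ref{descent} gives an lc mobile pair on a variety $V$ of Fano type with $\dim V\le3$ and $N_V$ nef. Its hyperstandard coefficient set and the integer $\ell'$ depend only on $R$. Theorem~\ref{mobile} gives a complement on $V$ of bounded index. Proposition~\ref{descent}(i) lifts it to $(X,B)$. All bounds on $p$ used along the way depend only on $R$.

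By Corollary~\ref{horizontal}, $Z$ is of Fano type. Since $\dim Z\le3$, the nef divisor $L$ is semiample, and hence so is $N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{nonbig}]
The contraction defined by $N$ has a base of dimension one, two or three. Apply Theorem~\ref{main} to it.
\end{proof}

\end{document}
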